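# A three-box proof that orbital shadowing is not $C^1$-dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov proved that there is an open set of $C^1$ diffeomorphisms of $S^2\times S^1$, none of which has the orbital shadowing property. We give a short, self-contained proof that works on every closed manifold of dimension at least three. The open set is an explicit neighbourhood of a map that is affine on three boxes.

## 1. Introduction

Let $f$ be a diffeomorphism of a closed manifold $M$. A *$d$-pseudo-orbit* is a sequence $(\xi_k)_{k\in\mathbb Z}$ with $\operatorname{dist}(f(\xi_k),\xi_{k+1})<d$ for all $k$. The map $f$ has the *orbital shadowing property* (OSP) if for every $\varepsilon>0$ there is $d>0$ such that every $d$-pseudo-orbit $\xi$ admits a full orbit $O$ with
$$\xi\subset N_\varepsilon(O)\qquad\text{and}\qquad O\subset N_\varepsilon(\xi). \tag{1}$$
Here $N_\varepsilon$ denotes the $\varepsilon$-neighbourhood. Unlike ordinary shadowing, this compares $\xi$ and $O$ only as sets.

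**Known results.** Ordinary shadowing is $C^0$-generic [7] but not $C^1$-dense [3]; see also [1, 9]. Weak shadowing, which asks only for the first inclusion in (1), is $C^1$-generic [5]. Pilyugin, Rodionova and Sakai [8] showed that the $C^1$-interior of OSP consists of the structurally stable diffeomorphisms. These results do not decide whether OSP is $C^1$-dense.

Osipov [6] settled this by constructing a domain in $\mathrm{Diff}^1(S^2\times S^1)$ in which every map fails OSP. His is the only earlier proof I know. It uses the Hirsch–Pugh–Shub persistence theory, Gorodetski's Hölder regularity of centre leaves, and the Gorodetski–Ilyashenko theorem on dense periodic points of different indices in skew products. It also has to rework the proof of the last theorem to obtain orbits that avoid prescribed regions.

**Theorem.** *Let $M$ be a closed smooth manifold of dimension at least $3$. There is a nonempty connected open set $W\subset\mathrm{Diff}^1(M)$ such that no $f\in W$ has OSP. The property fails even for pseudo-orbits with a single jump.*

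The case $M=S^2\times S^1$ gives Osipov's Theorem A.

**What is new.** The contribution is the proof. It needs no reduction to a skew product, no invariant manifold theory and no density of periodic points. Its only inputs are cutting off a vector field, compactness, the intermediate value theorem and the contraction principle. The key observation is that, in the model below, an orbit satisfying (1) has the same finite words of a given length in its itinerary as the pseudo-orbit. The theorem then follows from a few lines about words. The construction fits in one chart, which is why $M$ can be arbitrary.

**Borrowed ideas.** The plan of first forcing a heteroclinic orbit, and then using that orbit to contradict OSP, is Osipov's (his cases (A2) and (A1)). Two of the three boxes form a blender in the sense of Bonatti and Díaz [2], and Lemma 1 uses their nested-curve argument; see also [4, §6.2]. The contraction in Section 5 is the standard way to code a horseshoe. Everything needed from these ideas is proved below.

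## 2. The open set

Let $D=\dim M$. Identify an open subset of $M$ with $\mathbb R^D$, equipped with the maximum norm. Write its points as $v=(x,y,z)$, with $x\in\mathbb R^{D-2}$ and $y,z\in\mathbb R$. A scalar added to $x$ is added to each coordinate. Nothing is lost by reading the proof with $D=3$.

We use three *letters* $a\in\{-1,0,1\}$. The nonzero letters are called *signs* and are written $-$ and $+$. Consider the disjoint boxes
$$B_a=\{(x,y,z)\in[-10,10]^D:\ |z-3a|\le 1\},\qquad B=B_-\cup B_0\cup B_+ .$$
On $B_a$ define
$$F(x,y,z)=\Big(\frac{x}{20}+3a,\ \ \mu_a y-3a,\ \ 20(z-3a)\Big),\qquad \mu_0=\frac12,\quad \mu_\pm=\frac32 .$$
The three image boxes are disjoint, since their $x$-ranges are.

The map $F$ extends to a smooth diffeomorphism of $M$. Indeed, shrink each $B_a$ about its centre to a tiny cube. Translate these cubes simultaneously, with centres $a\,(3t,-3t,3-3t)$ for $0\le t\le1$. Then stretch each cube along the axes onto $F(B_a)$. The boxes stay disjoint throughout, so the velocity fields of these affine motions can be cut off in disjoint neighbourhoods of the moving boxes. The resulting isotopy has compact support in $\mathbb R^D$ and ends at an extension of $F$.

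Put $\delta=1/100$. Consider the $f\in\mathrm{Diff}^1(M)$ such that $f(B)\subset\mathbb R^D$ and the error $e=(e^x,e^y,e^z)=f-F$ satisfies
$$\|e\|<\delta,\qquad \|De\|<\delta\qquad\text{on }B. \tag{2}$$
They form a nonempty open set. Let $W$ be one of its components, which is open because $\mathrm{Diff}^1(M)$ is locally connected.

From now on, fix any $f$ satisfying (2). By convexity, $e$ is $\delta$-Lipschitz on each box.

## 3. Three lemmas and the proof of the theorem

A full orbit $v_k=(x_k,y_k,z_k)$ contained in $B$ has an *itinerary* $(a_k)_{k\in\mathbb Z}$, defined by $v_k\in B_{a_k}$. For a sequence of signs $\omega=\omega_0\omega_1\dots$, let $0^\infty\omega$ be the two-sided sequence obtained by putting $0$ at all negative times. Set
$$X=\{\omega\in\{-,+\}^{\mathbb N}:\ 0^\infty\omega\text{ is the itinerary of an orbit of }f\}.$$
A *word* of a sequence is a finite block of consecutive letters. We write $s^n$ for the letter $s$ repeated $n$ times.

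**Lemma 1.** *Some $\omega\in X$ does not contain the word $+^{30}$.*

**Lemma 2.** *If $w$ is a finite word and $w{+}^\infty\in X$, then no other element of $X$ begins with $w$.*

**Lemma 3.** *Suppose that $f$ has OSP, at least for pseudo-orbits with a single jump. Let $\omega\in X$, let $s$ be a sign, and let $m\ge2$. For every sufficiently large $n$ there is $\eta\in X$ such that*
$$0^\infty\eta\qquad\text{and}\qquad 0^\infty\omega_0\dots\omega_{2n}\,s^\infty$$
*have the same set of words of length $m$.*

**Proof of the theorem.** Suppose that $f$ has OSP for pseudo-orbits with a single jump. Apply Lemma 3 to the sequence $\omega$ of Lemma 1, with $s=+$ and $m=31$. In $0^\infty\omega_0\dots\omega_{2n}{+}^\infty$ the word $+^{30}$ occurs, and it is always followed by $+$. The same is therefore true in $0^\infty\eta$. Hence $\eta=w{+}^\infty$ for some word of signs $w$, which we may take to have length $\ell\ge1$.

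Now apply Lemma 3 to $w{+}^\infty$, with $s=-$, $m=\ell+1$ and a large $n\ge\ell$. We obtain $\zeta\in X$ such that $0^\infty\zeta$ contains the words $0w$ and $-^{\ell+1}$. The first shows that $\zeta$ begins with $w$. The second shows that $\zeta\ne w{+}^\infty$. This contradicts Lemma 2. $\square$

## 4. Proofs of Lemmas 1 and 2

Both proofs use one cone inequality. Put
$$Q(x,y,z)=20\,\|(x,y)\|-|z|,\qquad \rho_a=\mu_a+\tfrac1{20}.$$
Note that $\rho_0<1$. We claim that
$$Q\big(f(v)-f(v')\big)\le\rho_a\,Q(v-v')\qquad\text{for }v,v'\in B_a. \tag{3}$$
Indeed, with $h=\|(x-x',y-y')\|$ and $t=|z-z'|$, the left side is at most
$$20\mu_ah-20t+21\delta(h+t)\ \le\ (20\mu_a+1)h-19t\ \le\ \rho_a(20h-t).$$

**Proof of Lemma 1.** A *strand* is the graph of a $\frac1{20}$-Lipschitz map $z\mapsto(x,y)$, defined on $[-10,10]$, with $\|x\|\le10$ and $|y|\le5$. The Lipschitz condition says that $Q(v-v')\le0$ for any two points of the graph.

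Call a letter $a$ *allowed* for a strand $\gamma$ if $ay\ge-1$ everywhere on $\gamma$. The letter $0$ is always allowed. So is at least one sign, because $y$ varies by at most $1$ along $\gamma$.

If $a$ is allowed, then the arc $f(\gamma\cap B_a)$ contains a strand. Indeed, by (3) it is the graph of a $\frac1{20}$-Lipschitz map over an interval of $z$. This interval contains $[-10,10]$, since the ends of the arc have heights within $\delta$ of $\pm20$. Along the arc we have $\|x\|<4$. We also have $|y|\le4.5+\delta<5$, because $|\mu_ay-3a|\le4.5$ whenever $|y|\le5$ and $ay\ge-1$.

Start with the strand $x=y=0$. Apply this step $n$ times with the letter $0$, and then $n$ times with allowed signs. Following a point of the last strand backwards gives an orbit segment $(v_k)_{-n\le k<n}$ with
$$|y_k|\le5,\qquad v_k\in B_0\ \text{ for }k<0,\qquad v_k\in B_-\cup B_+\ \text{ for }k\ge0 .$$
These conditions are closed. Any limit point of the points $v_0$, as $n\to\infty$, therefore has a full orbit satisfying them. Its itinerary is $0^\infty\omega$ with $\omega\in X$.

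On this orbit, $\omega_k=+$ implies
$$y_{k+1}-y_k\le \tfrac12y_k-3+\delta\le-0.49 .$$
Since $y_k$ stays in $[-5,5]$, this cannot happen $30$ times in a row. $\square$

**Proof of Lemma 2.** Suppose that $\zeta\in X$ begins with $w$ and first differs from $w{+}^\infty$ at time $n$. Let $(v_k)$ and $(v'_k)$ be orbits with itineraries $0^\infty w{+}^\infty$ and $0^\infty\zeta$. They visit the same boxes before time $n$. Moreover $v_k\in B_+$ for all $k\ge n$, while $v'_n\in B_-$.

Both orbits lie in $B_0$ at negative times, so (3) gives $Q(v_0-v'_0)\le400\rho_0^{\,j}$ for every $j\ge1$. Thus $Q(v_0-v'_0)\le0$. By (3) again, $Q(v_n-v'_n)\le0$, and so
$$|y_n-y'_n|\le\tfrac1{20}|z_n-z'_n|\le0.4 .$$

For $k\ge n$ we have $y_{k+1}-6=\frac32(y_k-6)+e^y(v_k)$. Hence the finite number $r=\sup_{k\ge n}|y_k-6|$ satisfies $\frac32r\le r+\delta$, that is, $r\le2\delta$. It follows that $y'_n>5$. But $v'_n\in B_-$, so
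$$y'_{n+1}>\tfrac32\cdot5+3-\delta>10 .$$
This contradicts $v'_{n+1}\in B$. $\square$

## 5. Proof of Lemma 3

**Step 1: orbits with prescribed signs.** Let $\mathbf v=(v_k)_{k\in\mathbb Z}$ be any sequence with $v_k\in B_{a_k}$. Solve the equations $v_{k+1}=f(v_k)$ forwards in $x$ and backwards in $y$ and $z$. This shows that $\mathbf v$ is an orbit exactly when $T\mathbf v=\mathbf v$, where $(T\mathbf v)_k=(\hat x_k,\hat y_k,\hat z_k)$ is given by
$$
\begin{aligned}
\hat x_k&=3a_{k-1}+\tfrac1{20}x_{k-1}+e^x(v_{k-1}),\\
\hat y_k&=\mu_{a_k}^{-1}\big(y_{k+1}+3a_k-e^y(v_k)\big),\\
\hat z_k&=3a_k+\tfrac1{20}\big(z_{k+1}-e^z(v_k)\big).
\end{aligned}
$$
These formulas give
$$\|\hat x_k\|<4,\qquad |\hat z_k-3a_k|<1,\qquad\text{and}\quad |\hat y_k|<9\ \text{ if }a_k\neq0. \tag{4}$$
If $\mathbf v$ and $\mathbf v'$ have the same nonzero letters at times $k-1$ and $k$, then, since $\frac23(1+\delta)<0.7$, they also give
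$$\|(T\mathbf v)_k-(T\mathbf v')_k\|\le0.7\max_{|j-k|\le1}\|v_j-v'_j\|. \tag{5}$$

If every $a_k$ is a sign, (4) and (5) show that $T$ is a contraction of the complete space $\prod_kB_{a_k}$, with the supremum metric, into itself. Thus *every two-sided sequence of signs is an itinerary.*

Also, if two orbits $(v_k)$ and $(u_k)$ in $B$ have the same signs at times $0,\dots,2n$, then $n$ applications of (5) give
$$\|v_n-u_n\|\le20\cdot0.7^{\,n}. \tag{6}$$

**Step 2: the choice of $\varepsilon$.** Let $\Gamma$ be the union of all orbits in $B$ whose itineraries never have a sign followed by $0$. This set is compact and invariant. It lies in the interior of $B$. Indeed, (4) gives all the required strict inequalities except the one for $y_k$ when $a_k=0$. In that case $a_{k-1}=0$, so $|y_k|\le5+\delta$.

If $p,f(p),\dots,f^{m-1}(p)$ all lie in $B$, let $[p]$ be the word of length $m$ listing their boxes. By uniform continuity there is $\varepsilon>0$ such that
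$$p\in\Gamma,\quad\operatorname{dist}(p,q)<\varepsilon\quad\Longrightarrow\quad [q]\text{ is defined and }[q]=[p]. \tag{7}$$
Let $d$ be the number that OSP provides for this $\varepsilon$.

**Step 3: one jump.** Let $(v_k)$ be an orbit with itinerary $0^\infty\omega$. Given $n\ge m$, Step 1 provides an orbit $(u_k)$ whose itinerary consists of signs and reads $\omega_0\dots\omega_{2n}s^\infty$ from time $0$ on. Define
$$\xi_k=v_k\quad(k<n),\qquad \xi_k=u_k\quad(k\ge n).$$
This sequence lies in $\Gamma$. By (6), for all large $n$ it is a $d$-pseudo-orbit whose only possible jump is at time $n$. Since $n\ge m$, the words $[\xi_k]$, $k\in\mathbb Z$, are exactly the words of length $m$ in
$$b=0^\infty\omega_0\dots\omega_{2n}s^\infty .$$

Take an orbit $O$ satisfying (1). By (7), the inclusion $O\subset N_\varepsilon(\xi)$ shows that $O\subset B$ and that every word of length $m$ in its itinerary occurs in $b$. The inclusion $\xi\subset N_\varepsilon(O)$ gives the converse.

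Since $m\ge2$, the itinerary of $O$, like $b$, contains a $0$ followed by a sign and contains no sign followed by $0$. After a shift of time it therefore has the form $0^\infty\eta$, with $\eta\in X$. This proves Lemma 3 and completes the proof of the theorem. $\square$
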